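# Kac–Moody Eisenstein series for arbitrary resolution graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapranov proved an affine Weyl group functional equation for the series counting parabolic $G$-bundles on a surface that are fixed outside one smooth curve of negative self-intersection. We extend this theorem to every negative definite simple normal crossing divisor. The symmetry group becomes a product of affine Weyl groups, and each node contributes an affine Hecke $R$-matrix. Over finite fields we also evaluate the series explicitly, for trivial bundles near any rational singularity and for split bundles near any cyclic quotient singularity.

## 1. Results

### 1.1. What was known

Let $X$ be a smooth irreducible curve with $X^2<0$ on a projective surface $S$, and fix a $G$-bundle on $S\setminus X$. Kapranov [K] formed the generating series of its extensions to $S$ with a Borel reduction along $X$. His main theorem [K, 3.4.1, 3.4.4] says that this series is meromorphic, satisfies a functional equation for the affine Weyl group $\widehat W$, and has its numerator in a finite-dimensional space. For $X=\mathbb P^1$ he evaluated it as a sum over $\widehat W$ [K, 7.3.1].

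Eisenstein series on loop groups have since been developed by Garland [G], Lee–Lombardo [LL], Liu [Liu] and Braverman–Kazhdan [BK]. That work concerns one global field, so geometrically one smooth curve. For special reducible curves there are results on vector bundles and sheaves, obtained from blow-up formulas [Y, KLT] or from ALE spaces [N]. To my knowledge, Kapranov's theorem has not been extended to curves with nodes.

We allow any number of components, of any genera, with any negative definite dual graph. This includes the exceptional divisor of a good resolution of any normal surface singularity. One cannot simply apply the old theorem to each component, because modifying a bundle along one component changes the degrees of the reductions on its neighbours.

### 1.2. The series

Let $S$ be a smooth projective geometrically connected surface over a field $k$. Let $D=\sum_{i\in I}X_i$ be a simple normal crossing divisor with negative definite intersection matrix. Assume that the nodes are $k$-rational, and that each $X_i$ is geometrically connected and has a line bundle of degree 1.

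Write $g_i$ for the genus of $X_i$, $m_i$ for its number of nodes, and $d_i=-X_i^2$. An *arrow* $e:i\to j$ is a node in $X_i\cap X_j$ with an ordering of its branches. The opposite arrow is $\bar e$.

Let $G$ be split, almost simple and simply connected. We use a Borel subgroup $B=TU$, the Weyl group $W$, the coroot lattice $L$, the highest root $\theta$, the half-sum of positive roots $\rho$, and the dual Coxeter number $h^\vee$. Normalise the invariant form on $L$ by $(\theta^\vee,\theta^\vee)=2$.

Fix a $G$-bundle $P^\circ$ on $S\setminus D$. Let $\mathcal M$ classify triples $\mathcal P=(P,\tau,(\pi_i))$, where $P$ is a $G$-bundle on $S$, $\tau:P|_{S\setminus D}\simeq P^\circ$, and $\pi_i$ is a $B$-reduction of $P|_{X_i}$. We assume $\mathcal M(k)\ne\emptyset$. The *type* $\xi=(n,a,w)$ of $\mathcal P$ consists of:

- the second Chern number $n\in\mathbb Z$, so that $c_2(\operatorname{ad}P)=2h^\vee n$;
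- the degrees $a_i\in L$, where the line bundle $\mathcal L_{i,\chi}$ attached to $\pi_i$ and a character $\chi$ has degree $-\langle\chi,a_i\rangle$;
- for each arrow $e:i\to j$, the relative position $w_e\in W$ of $(\pi_i,\pi_j)$ at the node.

Let $\mathcal W$ be the set of families $w=(w_e)$ with $w_{\bar e}=w_e^{-1}$.

Fix a motivic measure $\mu:K_0(\mathrm{Var}_k)\to A$, where $A$ is a field and $\mathbb L=\mu(\mathbb A^1)\neq0$. Enlarge $A$ so that $\mathbb L=v^2$, and put $t=\mathbb L^{-1}$. Introduce basis vectors $|w\rangle$ for $w\in\mathcal W$, and set
$$|\xi\rangle=q^n\prod_i z_i^{a_i}\,|w\rangle,\qquad \delta(\xi)=2h^\vee n+\sum_i\langle2\rho,a_i\rangle+\sum_{\text{nodes}}\ell(w_e).$$
The Eisenstein series is
$$E=\sum_\xi\mu(\mathcal M_\xi)\,v^{-\delta(\xi)}|\xi\rangle=\sum_wE_w(q,z)|w\rangle .$$

Let $\mathcal R$ be the ring of series over $A$ in which $n$ is bounded below and, for each $n$, the exponents $a\in L^I$ lie in a translate of the positive coroot cone. As in [K], "analytic" and "meromorphic" refer to the rigid analytic torus over $A((q))$ with coordinates $z$.

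### 1.3. The operators

Affine roots are affine functions $\beta=\bar\beta+b$ on $L_{\mathbb R}$, with $\bar\beta$ a root and $b\in\mathbb Z$. Put
$$x_{i,\beta}=q^{b(\bar\beta^\vee,\bar\beta^\vee)/2}z_i^{\bar\beta^\vee}.$$

Fix $i$ and a simple affine root $\alpha=\bar\alpha+\nu$. Thus either $\nu=0$, or $\nu=1$ and $\bar\alpha=-\theta$. Let $\bar s$ be the reflection in $\bar\alpha$, and let $x=x_{i,\alpha}$.

Let $\sigma$ be the substitution $z_i^a\mapsto x^{-\langle\bar\alpha,a\rangle}z_i^a$, fixing $q$, the other $z_j$, and all $|w\rangle$. It sends $x_{i,\beta}$ to $x_{i,s_\alpha\beta}$. Put $r=x^{\nu d_i}\sigma$, so that
$$r|\xi\rangle=x^{-h(\xi)}|\xi\rangle,\qquad h(\xi)=\langle\bar\alpha,a_i\rangle-\nu d_i .$$

For an arrow $e:i\to j$, let $\epsilon_e$ be the diagonal operator equal to 1 if $w_e^{-1}\bar\alpha>0$ and to 0 otherwise. Let $f_e$ be the involution that replaces $w_e$ by $\bar sw_e$ and multiplies by $z_j^{\nu w_e^{-1}\bar\alpha^\vee}$. With $\zeta_i$ the motivic zeta function of $X_i$, define
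$$R_e=\frac{v^{-1}(1-x)f_e+(1-t)x^{\epsilon_e}}{1-tx},\qquad c_i(x)=\mathbb L^{1-g_i}\frac{\zeta_i(x)}{\zeta_i(tx)},$$
$$\mathsf S_{i,\alpha}=c_i(x)\Big(\prod_{e\text{ from }i}R_e\Big)\,r .$$
Finally, put
$$\Delta_i(x)=(1-tx)(1-\mathbb Lx)\zeta_i(tx),\qquad \Delta=\prod_i\prod_{\beta>0}(1-tx_{i,\beta})^{m_i}\Delta_i(x_{i,\beta}).$$

We use the facts that $(1-u)(1-\mathbb Lu)\zeta_i(u)$ is a polynomial and that $\zeta_i(t/u)=\mathbb L^{1-g_i}u^{2-2g_i}\zeta_i(u)$ [K, §1.3]. They show that $\Delta$ is meromorphic and that
$$c_i(x)=x^{2g_i}\Delta_i(1/x)/\Delta_i(x).\tag{1}$$

### 1.4. Statements

**Theorem 1.**

(a) Each $\mathcal M_\xi$ is of finite type, and each $E_w$ lies in $\mathcal R$.

(b) The operators $\mathsf S_{i,\alpha}$ define an action $u\mapsto\mathsf S_u$ of $\widehat W^I$ on vector-valued rational, and meromorphic, functions.

(c) The support of $\Delta E$ satisfies $n\ge c|a|^2-C$ for some $c>0$ and $C$. Thus $\Delta E$ is analytic and $E$ is meromorphic. Moreover,
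$$\mathsf S_uE=E\qquad\text{for all }u\in\widehat W^I.$$

(d) The numerator $\Delta E$ lies in a finite-dimensional $A((q))$-vector space that depends only on $G$, $v$ and the dual graph labelled by $(g_i,d_i)$.

For $D$ irreducible this is Kapranov's theorem, with the weight $v^{-\delta}$ absorbing his $\rho$-shift.

Negative definiteness is necessary for (a). If it fails, there is a nonzero divisor $Z$ supported on $D$ with either $Z^2>0$ or $Z\cdot X_i=0$ for all $i$. The bundles induced from $\mathcal O(bZ)$ by $\theta^\vee$ then violate (a) for trivial $P^\circ$.

Let $\mathbb H$ be the Hecke algebra of $\widehat W$, with $(\mathsf T_\alpha-v)(\mathsf T_\alpha+v^{-1})=0$ and Bernstein elements $\mathsf Y^\lambda$.

**Corollary 2.**

(a) Suppose $v=1$, as for the Euler characteristic. Define $(Q_w\lambda)_i=d_i\lambda_i-\sum_{e:i\to j}w_e\lambda_j$. Then $Q_w$ is positive definite, and
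$$E_w(q,q^\lambda z)=q^{-(\lambda,Q_w\lambda)/2}z^{-Q_w\lambda}E_w(q,z)\qquad(\lambda\in L^I),$$
where $(q^\lambda z)^a=q^{(\lambda,a)}z^a$.

(b) Let $v$ be arbitrary, and suppose $X_i$ has just one node $e:i\to j$. Let $b\mapsto\widehat b$ be the anti-homomorphism on $\mathbb H$ given by Cherednik's operators
$$\widehat{\mathsf T}_\alpha=v+\frac{v^{-1}-vx}{1-x}\big(c_i(x)r-1\big).$$
Then $\widehat{F(\mathsf Y)}\,E_w=F(z_j)E_w$ for all $F\in A[L]^W$. That is, $E_w$ is an eigenfunction of the Cherednik–Macdonald operators in $z_i$, with spectral parameter $z_j$.

Let $\widehat S$ be the formal completion of $S$ along $D$.

**Theorem 3.** Let $k=\mathbb F_l$, and let $\mu$ count $k$-points. Assume one of the following.

(i) $D$ is connected and resolves a rational singularity, meaning that $H^1(Z,\mathcal O_Z)=0$ for all effective $Z$ supported on $D$. Some extension of $P^\circ$ is trivial on $\widehat S$.

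(ii) $D$ is a chain of rational curves with $d_i\ge m_i$. Some extension of $P^\circ$ reduces to $T$ on $\widehat S$.

Then, for the type $\xi_0$ of the base point specified in §7.2,
$$E=v^{-\delta(\xi_0)}\sum_{u\in\widehat W^I}\mathsf S_u|\xi_0\rangle,\tag{2}$$
where each term is expanded in the $x_{i,\beta}$ with $\beta>0$.

In case (i), $\xi_0$ has $a=0$ and all $w_e=1$. So, up to a shift of $n$, all the counts depend only on $G$, $l$ and the weighted graph. Theorem 1 holds for every $\mu$ as in §1.2, while Theorem 3 is proved only for point counts.

The reduction to rank one follows [K, §4.3], where it is credited to Drinfeld. The matrices $R_e$ are Cherednik's [C], acting on Lusztig's periodic module [Lu]. For two curves meeting once, our equations are, up to scalar factors and conventions, the bispectral quantum KZ equations of van Meer and Stokman [vMS, vM]. The proof of Theorem 3 adapts Langlands' constant term computation.

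## 2. Finiteness

We use two standard consequences of spreading out from generic points. First, a morphism of finite type schemes that is bijective on points over every field is a piecewise isomorphism. Second, a linear relation between the classes of finitely many schemes over a base holds if it holds for their fibres over the residue field of every point. So we may argue with points over field extensions $\kappa/k$.

Choose a base point in $\mathcal M(k)$, with a frame and a uniformiser $\varpi$ at the completed generic point of each $X_i$. Let $\mathrm{Fl}=G((\varpi))/\mathbf I$ be the affine flag variety, where $\mathbf I$ is the Iwahori subgroup. A $G$-bundle extends uniquely across a finite subset of a regular surface [CS, 6.13]. Together with formal gluing [BL], this gives
$$\mathcal M(\kappa)=\prod_i\mathrm{Fl}(\kappa(X_i))=\prod_i\operatorname{Mor}(X_{i,\kappa},\mathrm{Fl}).\tag{3}$$

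**Proof of Theorem 1(a).** By negative definiteness there is a divisor $Z\ge D$, supported on $D$, with $Z\cdot X_i<0$ for all $i$. Fix a faithful representation of $G$. Let $V_0$ and $V$ be the vector bundles associated to the base point and to a point of $\mathcal M(\kappa)$. They are identified off $D$.

Let $F_b$ be the image of $V(bZ)\cap V_0$ in $V_0|_Z$, and let $F'_b$ be its cokernel. The $F_b$ increase with $b$. Filtering $V$ by the sheaves $V\cap V_0(-bZ)$ gives
$$\chi(V)-\chi(V_0)=\sum_{b<0}\chi(F_b(-bZ))-\sum_{b\ge0}\chi(F'_b(-bZ)).$$

A nonzero $F_b$ has one-dimensional support, since $Z$ has no embedded points. The same holds for $F'_b$. Indeed, if $F'_b$ vanishes generically, Nakayama's lemma gives $V_0\subset V(bZ)$ in codimension one, hence everywhere.

For a sheaf $F$ on $Z$ with one-dimensional support, $\chi(F(-bZ))$ is an affine function of $b$ with slope at least 1. Both $\chi(F_b)$ and $-\chi(F'_b)$ are at most $C=h^0(V_0|_Z)+h^1(V_0|_Z)$. Let $N_\pm\ge0$ be minimal with $V_0(-N_+Z)\subset V\subset V_0(N_-Z)$. Riemann–Roch gives
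$$c_2(V)-c_2(V_0)=\chi(V_0)-\chi(V)\ge\sum_{b=-N_-}^{N_+-1}(|b|-C).$$
Since $c_2(V)$ is a fixed positive multiple of $n$, this bounds $n$ below and bounds $N_\pm$ in terms of $n$.

For fixed $n$, the bundles $V$ therefore lie in an open subset of a Quot scheme with fixed Hilbert polynomial. The $G$-structure off $D$ is a section of a bundle with affine fibre $GL(V)/G$. Its extension across $D$ is the closed condition that its polar parts vanish. So the pairs $(P,\tau)$ with given $n$ form a family of finite type.

Reductions of given degrees form open subsets of relative Hilbert schemes, and the relative positions are locally closed conditions. Hence $\mathcal M_\xi$ is of finite type.

Finally, for dominant $\chi$, the line bundle $\mathcal L_{i,\chi}$ is a subbundle of a vector bundle associated to $P|_{X_i}$. For fixed $n$ its degree is bounded above. Hence $E_w\in\mathcal R$. ∎

## 3. The group action

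For every finite root $\gamma$,
$$\mathbf 1_{\bar s\gamma>0}-\mathbf 1_{\gamma>0}=\nu\langle\gamma,\bar\alpha^\vee\rangle-\eta,\tag{4}$$
where $\eta=\pm1$ if $\gamma=\pm\bar\alpha$, and $\eta=0$ otherwise. For $\nu=0$ this is the usual property of a simple reflection. For $\nu=1$ it follows from $\langle\gamma,\theta^\vee\rangle\in\{0,1\}$ for positive $\gamma\ne\theta$.

**Proof of Theorem 1(b).** *One vertex.* For $e:i\to j$ put
$$\mathsf T_\alpha=f_e+(v-v^{-1})(1-\epsilon_e).$$
In the tensor factor belonging to this node, identify $z_j^\lambda|w\rangle$ with $w\mathrm t_\lambda\in\widehat W$, where $\mathrm t_\lambda$ is translation by $\lambda$. Then $f_e$ is left multiplication by $s_\alpha$. For sufficiently dominant $\lambda$, this multiplication increases length exactly when $\epsilon_e=1$.

On such elements the $\mathsf T_\alpha$ act as in the regular representation of $\mathbb H$. They commute with multiplication by $z_j^\lambda$, so they satisfy the Hecke relations everywhere. Also
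$$R_e=\frac{(1-x)\mathsf T_\alpha+(v-v^{-1})x}{v-v^{-1}x}.$$

By Cherednik's theorem ([C]; see [vM, §3.1]), in any $\mathbb H$-module these expressions define a cocycle of $\widehat W$. That is, the operators $R_e\sigma$ satisfy the Coxeter relations. The factors $x^{\nu d_i}$ define a cocycle because $r$ is the reflection action on affine coweights of level $-d_i$. The factors $c_i(x)$ define one because $c_i(x)c_i(1/x)=1$. These cocycles commute with one another, so their product is a cocycle.

*Two vertices.* Let primes refer to $(j,\alpha')$ with $j\ne i$. The scalar factors at $i$ commute with all primed operators, and conversely. Both orders of composition are tensor products over the nodes, followed by $\sigma\sigma'$. So it suffices to treat one node joining $i$ and $j$.

Put $\hat s=f\sigma$ and $\hat r=x^\epsilon\sigma$. We must show that
$$\hat s+\frac{v-v^{-1}}{1-x}\hat r\quad\text{commutes with}\quad\hat s'+\frac{v-v^{-1}}{1-x'}\hat r'.$$
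By semilinearity we may test this on $|w\rangle$. Clearly $[\hat r,\hat r']=0$. Next,
$$\hat s\hat s'|w\rangle=q^{-\nu\nu'\langle\bar\alpha,w\bar\alpha'^\vee\rangle}z_i^{\nu'\bar sw\bar\alpha'^\vee}z_j^{\nu\bar s'w^{-1}\bar\alpha^\vee}|\bar sw\bar s'\rangle=\hat s'\hat s|w\rangle,$$
since $\nu\nu'=1$ forces $\bar\alpha=\bar\alpha'=-\theta$.

Let $\eta=\pm1$ if $w\bar\alpha'=\pm\bar\alpha$, and $\eta=0$ otherwise. Applying (4) to $\alpha'$ and $\gamma=w^{-1}\bar\alpha$ gives
$$\frac1{1-x}[\hat r,\hat s']|w\rangle=\frac{x^{\epsilon(w)}(x^{-\eta}-1)}{1-x}f'|w\rangle .$$
This vanishes for $\eta=0$. For $\eta=1$ we have $\epsilon(w)=1-\nu'$, and for $\eta=-1$ we have $\epsilon(w)=\nu'$. In both cases the result is $\eta q^{-\eta\nu\nu'}|\bar sw\rangle$, and $\bar sw=w\bar s'$. The same calculation gives the same value for $(1-x')^{-1}[\hat r',\hat s]|w\rangle$. So the two cross terms in the commutator cancel. ∎

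## 4. Modifications along one component

Fix $(i,\alpha)$, and write $X=X_i$, $\epsilon=(\epsilon_e)_{e\text{ from }i}$ and $|\epsilon|=\sum\epsilon_e$.

A *string* is an orbit, on the set of types, of the group generated by $x$ and the $f_e$. A type in a given string is determined by $(h,\epsilon)$. Along a string,
$$\delta=\text{const}+h-|\epsilon|.\tag{5}$$
Indeed, $x$ raises both $h$ and $\delta$ by 2, since $\langle\rho,\bar\alpha^\vee\rangle=1-\nu h^\vee$. Summing (4) over the roots $\gamma$ with $w_e^{-1}\gamma>0$ shows that $f_e$ raises $\delta$ by $2\epsilon_e-1$.

Let $\Pi=\mathbf I\cup\mathbf Is_\alpha\mathbf I$. A *panel* is a fibre of the map that projects the $i$th factor of (3) to $\mathrm{Fl}_\alpha=G((\varpi))/\Pi$. It is the set of points of a projective line over $\kappa(X)$.

**Proposition 4.** Each panel is the set of sections of a Zariski locally trivial $\mathbb P^1$-bundle $\mathbb P\to X_\kappa$, with a marked point $p_e$ over each node, such that:

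- the types of all members lie in one string;
- the section $C$ corresponding to a member has $C^2=h$;
- $C$ passes through $p_e$ exactly when $\epsilon_e=1$.

**Proof.** *The bundle.* Choose a member $\mathcal P$. Let $\mathcal O$ be the ring of the completion of $S_\kappa$ along a small affine open subset of $X$, or at a point of $X$. Let $\varpi\in\mathcal O$ be an equation of $X$. Call a frame $\psi\in P(\mathcal O)$ *adapted* if it induces $\pi_i$. Adapted frames exist, and any two differ by an element of
$$\mathbf I(\mathcal O)=U^-(\varpi\mathcal O)\,T(\mathcal O)\,U(\mathcal O).$$
Using the root homomorphism $\phi_{\bar\alpha}:SL_2\to G$, put
$$\phi\begin{pmatrix}a&b\\c&d\end{pmatrix}=\phi_{\bar\alpha}\begin{pmatrix}a&\varpi^\nu b\\\varpi^{-\nu}c&d\end{pmatrix}.$$

The map $g\infty\mapsto\psi\phi(g)\mathbf I$ is a projective coordinate on the panel. In this coordinate $T(\mathcal O)$ acts by dilations, and the root group of $\alpha$ acts by translations. The root groups of the other positive affine roots act trivially. So a change of $\psi$ or $\varpi$ changes the coordinate by an element of $PGL_2(\mathcal O/\varpi)$. These charts define $\mathbb P$.

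Another member $\mathcal P'$ is a section of $\mathbb P$, so locally it equals $g\infty$ with $g\in SL_2(\mathcal O)$. Then $\psi\phi(g)$ is a frame of $P'$ off $X$, and an adapted frame at the generic point of $X$. By normality it is an adapted frame over $\mathcal O$. In particular $\mathbb P$ does not depend on the chosen member.

*The invariants $n$ and $a_i$.* In these charts the normal bundle of $C$ is $\mathcal L_{i,-\bar\alpha}\otimes\mathcal O_X(\nu X)$. Hence $C^2=h$.

A character $\chi$ orthogonal to $\bar\alpha^\vee$ extends to the reductive quotient of $\Pi$, and is trivial on the image of $\phi$. So $\mathcal L_{i,\chi}$ is the same for all members. Thus $a'_i=a_i+b\bar\alpha^\vee$, with $b\in\mathbb Z$ because coroots are primitive in $L$. Also $h'=h+2b$.

Let $\mathfrak i\subset\operatorname{ad}P$ consist of the sections that lie in the Borel subalgebra along $X$. In adapted frames put $\mathfrak p=\mathfrak i+\varpi^{-\nu}\mathcal O\,\mathfrak g_{-\bar\alpha}$. This is a vector bundle on $S_\kappa$. Its lattice at the generic point of $X$ is $\operatorname{Lie}\Pi$, so it is the same for all members. On $X$, the bundles $\operatorname{ad}P/\mathfrak i$ and $\mathfrak p/\mathfrak i$ have degrees $\langle2\rho,a_i\rangle$ and $h$. Therefore
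$$\chi(\mathfrak p)=\text{const}-2h^\vee n-\langle2\rho,a_i\rangle+h.$$
It follows that $n'=n+\nu b$. So $(n,a_i)$ changes by multiplication by $x^b$.

*The nodes.* Let $e:i\to j$ and $w=w_e$, and take $\mathcal O=\kappa[[\varpi,\varpi']]$ with $X_j=\{\varpi'=0\}$. In an adapted frame, $\pi_j=\psi\gamma B$ for some $\gamma\in G(\kappa[[\varpi]])$ with $\gamma(0)\in B\dot w$. Replacing $\psi$ by $\psi\gamma\dot w^{-1}$, we may assume that $\pi_j=\psi\dot wB$.

Choose the new frame $\psi\phi(g)$ with $g\in SL_2(\kappa[[\varpi']])$, and let $g_0=g(0)$. The Iwasawa decomposition over $\kappa((\varpi))$ gives $w'\in W$ and $\lambda\in L$ with
$$\phi(g_0)^{-1}\dot w\in\mathbf I\,\dot w'\varpi^{-\lambda}\,T(\kappa[[\varpi]])\,U(\kappa((\varpi))).$$
The new relative position is $w'$. A local generator of $\mathcal L'_{j,\chi}$ is $\varpi^{\langle\chi,\lambda\rangle}$ times one of $\mathcal L_{j,\chi}$. So this node adds $\lambda$ to $a_j$.

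Let $B_2\subset SL_2(\kappa)$ be the upper triangular subgroup if $w^{-1}\bar\alpha>0$, and the lower triangular subgroup otherwise. Then $\dot w^{-1}\phi(B_2)\dot w\subset T(\kappa)U(\kappa((\varpi)))$. Hence $(w',\lambda)$ depends only on the $B_2$-orbit of $g_0\infty$.

The two orbits are represented by $g_0=1$ and by the Weyl element. They give
$$(w',\lambda)=(w,0)\qquad\text{and}\qquad(w',\lambda)=(\bar sw,\ \nu w^{-1}\bar\alpha^\vee).$$
The second is exactly the change made by $f_e$. Take $p_e$ to be the fixed point of $B_2$. For either choice of $B_2$, this is the orbit on which $w'^{-1}\bar\alpha>0$. Nothing changes off $X$, so the proposition follows. ∎

## 5. The functional equation

The next lemma is [K, 4.2.2]. We include the proof because we need it in $K_0(\mathrm{Var}_\kappa)[v^{\pm1}]$. Write $g=g_i$ and $x=y^2$.

**Lemma 5.** Let $\mathbb P=\mathbb P(V)$ be a $\mathbb P^1$-bundle on $X_\kappa$. Let $\mathrm{Sec}_h$ be its scheme of sections of self-intersection $h$, and put $Z_{\mathbb P}(y)=\sum_h[\mathrm{Sec}_h](y/v)^h$. Then $Z^*=\Delta_i(x)Z_{\mathbb P}$ satisfies $Z^*(y)=y^{4g}Z^*(1/y)$ coefficientwise.

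**Proof.** By saturation, $\widetilde Z=\zeta_i(tx)Z_{\mathbb P}$ counts invertible subsheaves $\mathcal L\subset V$, graded by $h=\deg V-2\deg\mathcal L$. The line bundle of degree 1 provides a Poincaré bundle. So these subsheaves form a piecewise projective bundle over the Picard variety, with fibres $\mathbb P H^0(\mathcal L^{-1}V)$.

Apply Serre duality through the involution $\mathcal L\mapsto\mathcal L^{-1}\otimes\det V\otimes\omega_X^{-1}$. Since $\chi(\mathcal L^{-1}V)=h+2-2g$, we obtain
$$\widetilde Z(y)-y^{4g-4}\widetilde Z(1/y)=[\operatorname{Pic}^0X]\sum_{h\equiv\deg V\ (2)}\frac{\mathbb L^{h+2-2g}-1}{\mathbb L-1}(y/v)^h .$$
Here the fraction denotes a Laurent polynomial in $\mathbb L$. The right side is killed by $(1-tx)(1-\mathbb Lx)$. This factor equals $x^2(1-t/x)(1-\mathbb L/x)$, and the claim follows. ∎

Define
$$M(x)=\prod_{e\text{ from }i}(1+v^{-1}f_ex^{1-\epsilon_e}),\qquad \overline M(x)=\prod_{e\text{ from }i}(1-v^{-1}f_ex^{1-\epsilon_e}).$$
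From $f_e^2=1$ and $f_e\epsilon_e=(1-\epsilon_e)f_e$ we get
$$\overline MM=(1-tx)^{m_i},\qquad M(x)^{-1}x^{|\epsilon|}M(1/x)=\prod_eR_e .\tag{6}$$
Call a series *symmetric* for $(i,\alpha)$ if its coefficients are invariant under the involution $x^{2g+|\epsilon|}r$ of the set of types.

**Lemma 6.** The series $\Delta_i(x)M(x)E$ is symmetric.

**Proof.** Consider first the contribution of one panel. Identify the type $(h,\epsilon)$ in its string with $y^h|\epsilon\rangle$, so that $r$ becomes $y\mapsto1/y$. By (5), up to a common constant, a section contributes $(y/v)^hv^{|\epsilon|}|\epsilon\rangle$. After we apply $M$, its contribution to the coefficient of $|\epsilon'\rangle$ is
$$y^{|\epsilon'|}\,(y/v)^{\,h+\sum_{e:\epsilon'_e=1}(1-2\epsilon_e)}.$$

An elementary transformation at $p_e$ lowers $C^2$ by 1 if $p_e\in C$, and raises it by 1 otherwise. Let $\mathbb P'$ be the elementary transform of $\mathbb P$ at the points $p_e$ with $\epsilon'_e=1$. By Proposition 4, the total coefficient of $|\epsilon'\rangle$ is $y^{|\epsilon'|}Z_{\mathbb P'}(y)$. Lemma 5 now gives the symmetry for this panel.

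By Theorem 1(a), $h$ is bounded below on the types that occur in any one string. So each asserted equality of coefficients is a finite linear relation between classes $[\mathcal M_\xi]$. After stratification, these schemes map to the space of panels
$$\operatorname{Mor}(X_i,\mathrm{Fl}_\alpha)\times\prod_{j\ne i}\operatorname{Mor}(X_j,\mathrm{Fl}).$$
Every $\kappa$-point of this space lifts to $\mathcal M(\kappa)$, by the Bruhat decomposition. We have thus checked the relation on every fibre, and so it holds. ∎

**Proof of Theorem 1(c),(d).** Let $\Theta$ be the space of $N\in\mathcal R^{\mathcal W}$ such that, for every $(i,\alpha)$, the series
$$Y=(1-tx)^{-m_i}M(x)N$$
is symmetric. Here $(1-tx)^{-1}$ is expanded in powers of $x$. This is an $A((q))$-vector space depending only on the data in (d). By (6), $N=\overline MY$.

The reflection $s_\alpha$ permutes the positive affine roots other than $\alpha$. So the product of the factors of $\Delta$ other than the one indexed by $(i,\alpha)$ is a $\sigma$-invariant element of $\mathcal R$. Multiplication by such an element preserves symmetry. Lemma 6 therefore gives $\Delta E\in\Theta$.

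For $\gamma\in L_{\mathbb R}^I$, let $\operatorname{ord}_\gamma$ of a series be the infimum of $n+(a,\gamma)$ on its support. Let $0\ne N\in\Theta$, and suppose that $\alpha(\gamma_i)\ge0$. We have three estimates.

- Since $\operatorname{ord}_\gamma x\ge0$, multiplication by $(1-tx)^{-1}$ does not lower $\operatorname{ord}_\gamma$.
- The operators $M$ and $\overline M$ involve finitely many monomials. So they lower $\operatorname{ord}_{\gamma'}$ by at most $O(1+|\gamma'|)$, for any $\gamma'$.
- On monomials, $\operatorname{ord}_{s_\alpha\gamma}=\operatorname{ord}_\gamma\circ\,\sigma$. The involution fixing $Y$ differs from $\sigma$ by a bounded power of $x$.

Passing from $N$ to $Y$ and back, we obtain
$$\operatorname{ord}_{s_\alpha\gamma}N\ge\operatorname{ord}_\gamma N-C_1(1+|\gamma|),\tag{7}$$
with $C_1$ independent of $N$ and $\gamma$.

Start at $\gamma=0$ and follow a reduced word for the translation by $\lambda\in L^I$. There are $O(|\lambda|)$ steps. At each one, $\alpha(\gamma_i)\ge0$ and $|\gamma|=O(|\lambda|)$. So (7) gives
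$$\operatorname{ord}_\lambda N\ge\operatorname{ord}_0N-C_2(1+|\lambda|^2).$$
Choosing $\lambda$ nearest to $-a/(2C_2)$, we find that on the support of $N$,
$$n-\operatorname{ord}_0N\ge c|a|^2-C_3,\tag{8}$$
where $c>0$ and $C_3$ do not depend on $N$.

In particular $N$ is analytic. Also, the terms of $N$ of lowest degree in $q$ have $|a|^2\le C_3/c$. So projection to the finitely many coordinates $z^a|w\rangle$ in this range is injective on $\Theta$. This proves (d).

The three estimates also show that $\operatorname{ord}_\gamma Y>-\infty$ for all $\gamma$. Hence $Y$ is analytic, and $Y=x^{2g+|\epsilon|}rY$ holds as an identity of functions. Take $N=\Delta E$ and cancel the $\sigma$-invariant factors:
$$\Delta_i(x)M(x)E=x^{2g}\Delta_i(1/x)\,x^{|\epsilon|}M(1/x)\,rE .$$
By (1) and (6), this says $E=\mathsf S_{i,\alpha}E$. With (b), it proves (c). ∎

## 6. Proof of Corollary 2

(a) By Cauchy–Schwarz, $(\lambda,Q_w\lambda)\ge-\sum_{i,j}(X_i\cdot X_j)|\lambda_i||\lambda_j|$. So $Q_w$ is positive definite.

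For $v=1$ we have $\mathsf S_{i,\alpha}=r\prod_ef_e$, which permutes types. Applying $s_\theta$ and then $s_{1-\theta}$ at the vertex $i$ gives
$$(n,a,w)\mapsto\big(n-(a,\lambda)+\tfrac12(\lambda,Q_w\lambda),\ a-Q_w\lambda,\ w\big),$$
where $\lambda$ is $\theta^\vee$ placed at $i$. Conjugation gives the same formula for the $W^I$-conjugates of these elements, which generate $L^I$. The maps compose additively in $\lambda$. Invariance of $E$ under the map for $-\lambda$ is the stated identity.

(b) The equation $E=R_e\,c_i(x)rE$ rearranges to $\mathsf T_\alpha E=\widehat{\mathsf T}_\alpha E$. The hatted operators satisfy the Hecke relations, being Cherednik's basic representation [vM, §2.3] twisted by a scalar cocycle. They commute with the unhatted operators. Hence $bE=\widehat bE$ for all $b\in\mathbb H$.

The description in §3 gives $\mathsf Y^\lambda|1\rangle=z_j^\lambda|1\rangle$ and $|w\rangle=\mathsf T_w|1\rangle$ in the factor of the node. By Bernstein's theorem $F(\mathsf Y)$ is central. So it acts there as $F(z_j)$. ∎

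## 7. The explicit formula

Now let $k=\mathbb F_l$ and fix $\mathcal P_0\in\mathcal M(k)$, of type $\xi_0$. Let $\mathcal U$ be the Zariski sheaf on $D$ of automorphisms of $P_0|_{\widehat S}$ that lie, along each $X_i$, in the unipotent radical determined by its $B$-reduction. Let $\mathcal U_N$ be the image of $\mathcal U$ in the automorphisms of $P_0|_{ND}$.

Call $\mathcal P_0$ *rigid* if all Zariski $\mathcal U_N$-torsors are trivial, for every $N$. We prove (2) for every rigid base point, and then construct one in each case of Theorem 3.

### 7.1. Rigidity implies (2)

Use $\mathcal P_0$ as the base point in (3). For $u\in\widehat W^I$, let $\mathcal M^u\subset\mathcal M(k)$ be the corresponding product of Schubert cells, and let $E^u$ be its contribution to $E$. We prove by induction on length that
$$E^u=v^{-\delta(\xi_0)}\mathsf S_{u^{-1}}|\xi_0\rangle .\tag{9}$$
This is clear for $u=1$.

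Let $s$ be the reflection $(i,\alpha)$, with $us>u$. Then $\mathcal M^{us}$ is the disjoint union, over $\mathcal P\in\mathcal M^u$, of the panel of $\mathcal P$ with $\mathcal P$ removed.

Let $(\mathbb P,C,(p_e))$ be attached to $\mathcal P$ by Proposition 4. The translations of $\mathbb P\setminus C$ that fix the marked points form a line bundle $\mathcal N$ on $X_i$, of degree $-h-\#\{e:\epsilon_e=0\}$. The local sections of $\mathbb P\setminus C$ through its marked points form an $\mathcal N$-torsor. We first show that the class of this torsor is equidistributed, and then compute the average.

*Step 1: genera.* Say that two points of $\mathcal M^u$ lie in the same *genus* if, locally on $D$, a section of $\mathcal U$ carries one to the other. Such a section is an isomorphism between the two bundles off $D$ and at the generic points of $D$. By normality, it is an isomorphism of bundles with reductions on the formal neighbourhood.

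Choose $N$ so large that the kernel of $\mathcal U\to\mathcal U_N$ acts trivially on $\mathcal M^u$, on $\mathcal M^{us}$, and on the restrictions of their members to $D$. Let $\mathcal H\subset\mathcal U_N$ be the stabiliser of $\mathcal P$.

Sections of $\mathcal H$ have order a power of $\operatorname{char}k$, so they act trivially on the $\mathcal L_{j,\chi}$. Hence $a$ and $w$ are constant on a genus.

The whole type is constant too, by induction on $\ell(u)$. Indeed, fix a reduced word for $u$. The galleries of this type from $\mathcal P_0$ to two points of one genus are unique, so their penultimate terms lie in one genus. The two endpoints then have types in one string, with the same $a$ and $w$. In particular every genus is finite.

Sending $\mathcal P'$ to the sheaf of elements of $\mathcal U_N$ that carry $\mathcal P$ to $\mathcal P'$ gives a fully faithful functor of groupoids
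$$[\,\text{genus of }\mathcal P\,/\,H^0(D,\mathcal U_N)\,]\longrightarrow\{\mathcal H\text{-torsors}\}.$$
It is an equivalence, by rigidity. The group $H^0(D,\mathcal U_N)$ is finite. So averaging over the genus is the same as averaging over $\mathcal H$-torsors with weights $1/|\!\operatorname{Aut}|$.

*Step 2: equidistribution.* The action on the panel gives a homomorphism $\mathcal H\to\mathcal N$. Twisting $\mathcal P$ by an $\mathcal H$-torsor adds the induced class in $H^1(X_i,\mathcal N)$ to the class of its $\mathcal N$-torsor.

At the generic point of $X_i$, the map $\mathcal H\to\mathcal N$ is onto. This is because $u_i\alpha>0$, so the stabiliser contains a conjugate of the root group of $u_i\alpha$, which acts on the panel by all translations.

Choose a closed point $o\in X_i$ that is not a node. Taking principal parts at $o$ maps the generic stalk of $\mathcal N$ onto $H^1(X_i,\mathcal N)$. We claim that the generic stalk of $\mathcal H$ has a subgroup $H'$ that contains $\mathcal H_o$ with finite index and maps onto $H^1(X_i,\mathcal N)$.

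To see this, realise $\mathcal U_N$ near $o$ by unitriangular matrices. Let $H'$ consist of the elements of the generic stalk of $\mathcal H$ whose $(a,b)$ entry has a pole of order at most $c(b-a)$ at $o$. For large $c$ this group has both properties.

Let $\mathcal H'$ be the sheaf obtained by enlarging the stalk $\mathcal H_o$ to $H'$. An $\mathcal H$-torsor is an $\mathcal H'$-torsor together with a reduction at $o$. For a fixed $\mathcal H'$-torsor, the reductions form a copy of $H'/\mathcal H_o$. Their classes vary through the surjective homomorphism $H'\to H^1(X_i,\mathcal N)$, so each class occurs equally often. Hence, over each genus, the $\mathcal N$-torsor is uniformly distributed in $H^1(X_i,\mathcal N)$.

*Step 3: the average.* Let $\xi$ be the type of the genus. The sections $C'\ne C$ are the rational sections of the $\mathcal N$-torsor. On average over $H^1(X_i,\mathcal N)$, each collection of principal parts is realised by
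$$l^{\chi(\mathcal N)}=l^{\,1-g_i-h-\#\{e:\epsilon_e=0\}}$$
rational sections.

Since $(C'-C)^2=0$, we have $C'^2=-h+2C\cdot C'$. Here $C\cdot C'$ is the degree of the polar divisor of $C'$ in $\mathbb P\setminus C$. By (5), the section $C'$ contributes
$$v^{-\delta(\xi)}\,l^h\,(tx)^{C\cdot C'}\prod_{e:\epsilon'_e\ne\epsilon_e}\big(v^{\epsilon'_e-\epsilon_e}f_e\big)\ r|\xi\rangle ,$$
where $\epsilon_e$ and $\epsilon'_e$ denote the values for $C$ and $C'$.

So the average total contribution is $v^{-\delta(\xi)}l^{1-g_i}$ times a product of local factors, applied to $r|\xi\rangle$. An unmarked closed point of degree $b$ gives
$$1+\sum_{j\ge1}(l^{bj}-l^{b(j-1)})(tx)^{bj}=\frac{1-(tx)^b}{1-x^b}.$$
At a node with $\epsilon_e=1$, the section $C'$ passes through $p_e$ exactly when it has a pole. The factor is
$$v^{-1}f_e+\frac{(1-t)x}{1-x}.$$
At a node with $\epsilon_e=0$, exactly one of the $l$ finite values is $p_e$. Including the factor $t$ from $l^{\chi(\mathcal N)}$, we get
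$$t\Big(vf_e+(l-1)+l\frac{(1-t)x}{1-x}\Big)=v^{-1}f_e+\frac{1-t}{1-x}.$$

Both node factors equal $\frac{1-tx}{1-x}R_e$. The Euler product for $\zeta_i$ now shows that the average is $v^{-\delta(\xi)}\mathsf S_{i,\alpha}|\xi\rangle$, expanded in $x$.

Thus $E^{us}$ is obtained by applying $\mathsf S_{i,\alpha}$ to $E^u$ term by term. By induction, the denominators in (9) involve only the $x_{j,\beta}$ with $\beta>0$ and $u_j\beta<0$. These do not include $x_{i,\alpha}$, so $\sigma$ carries them to monomials of positive roots. Termwise application therefore agrees with expanding the transformed rational function. This proves (9), and summing over $u$ gives (2).

### 7.2. Rigid base points

It suffices to find a descending filtration of $\mathcal U$ with two properties. Each term should be normal in the previous one, with abelian quotient having $H^1=0$. The filtration should also become trivial in each $\mathcal U_N$. The induced quotients in $\mathcal U_N$ then have $H^1=0$ as well, since $H^2$ vanishes on $D$. So any torsor reduces step by step to the trivial group.

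*Case (i).* Take $P_0$ trivial on $\widehat S$, with every $\pi_i$ the constant reduction $B$. The quotient $\mathcal U_1=U(\mathcal O_D)$ is filtered by copies of $\mathcal O_D$, which have $H^1=0$.

For the kernel we use congruence subgroups along Laufer's computation sequence. Start with $Z=D$, and replace $Z$ by $Z+X_i$ whenever $Z\cdot X_i>0$. We have $\chi(\mathcal O_D)=1$ and
$$1\le\chi(\mathcal O_{Z+X_i})=\chi(\mathcal O_Z)+1-Z\cdot X_i.$$
By induction, $Z\cdot X_i=1$ at every step. The corresponding quotient of congruence subgroups is $\mathfrak g\otimes\mathcal O_{\mathbb P^1}(-1)$, which has $H^1=0$.

The sequence stays below the divisor chosen in §2. So it stops at some $Z$ with $Z\cdot X_i\le0$ for all $i$. Continue with the congruence subgroups of the multiples of this $Z$. The quotients are $\mathfrak g\otimes\mathcal O_Z(-bZ)$ for $b\ge1$. They have $H^1=0$, because on a proper curve with $H^1(\mathcal O)=0$, a line bundle of nonnegative degree on every component has $H^1=0$ [Li, 12.1].

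*Case (ii).* Let $\mathcal L_\beta$ be the root line bundles of the $T$-bundle on $\widehat S$. Define $\gamma_i\in L_{\mathbb Q}$ by the numerical equivalence $\mathcal L_\beta\equiv-\sum_i\langle\beta,\gamma_i\rangle X_i$ on $D$.

The $T$-bundle determines an apartment at each generic point. Let the $i$th coordinate of $\mathcal P_0$ be the alcove in this apartment that contains $\gamma_i+\varepsilon\rho^\vee$, for small $\varepsilon>0$. Filter $\mathcal U$ by the Moy–Prasad filtrations [MP] at these points, using the same depth on all components.

The factorisation $U^-TU$ shows that each quotient is a direct sum of sheaves $\mathcal L|_{D'}$. Here $\mathcal L$ is a twist of $\mathcal O$ or of some $\mathcal L_\beta$, and
$$\mathcal L\equiv-\sum b_iX_i,\qquad b\le b_i<b+1,\qquad D'=\bigcup_{b_i=b}X_i .$$
We have $b\ge0$, because the depth is positive and $\varepsilon$ is small. For $X_i\subset D'$,
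$$\deg\mathcal L|_{X_i}=(d_i-m_i)b-\sum_{e:i\to j}(b_j-b).$$
Since $m_i\le2$, this integer is at least $-1$. It is at least $0$ if $X_i$ has a neighbour in $D'$. So $H^1(D',\mathcal L)=0$, and $\mathcal P_0$ is rigid. This completes the proof of Theorem 3. ∎
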